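\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Out}{\mathrm{Out}}

\title{A Short Direct Proof of the Superlogarithmic Gap\\ for LCLs on Trees in Quantum-LOCAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof of a theorem of d'Amore and Lievonen: if a locally checkable labeling problem (LCL) on forests is solved by a bounded-dependence distribution with locality \(n^{o(1)}\), then it has an \(O(\log n)\)-round deterministic LOCAL algorithm.
The original proof simulates the distribution by hierarchical conditional sampling and then invokes the speedup theorem of Chang and Pettie.
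Ours needs neither step.
It consults the distribution at one fixed input size and extracts, by the pigeonhole principle, a finite table that drives a deterministic rake-and-compress algorithm.
The gap for quantum-LOCAL follows, and so does the speedup theorem of Chang and Pettie itself.

\section{Introduction}

A central question about the quantum-LOCAL model \cite{GKM09} is which local graph problems it solves faster than the classical LOCAL model \cite{Lin92}.
The usual test bed is the class of locally checkable labeling (LCL) problems \cite{NS95}.
These are the problems on bounded-degree graphs whose solutions are described by finitely many allowed local patterns; coloring, maximal matching, and sinkless orientation are examples.
Some LCLs do admit quantum advantage \cite{BCD26}, and Flin, Li, and Suomela \cite{FLS26} recently showed that every LCL of classical complexity \(O(\log^* n)\) can be solved in \(O(1)\) quantum rounds.

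Limits on quantum advantage are usually proved in stronger models that are defined by properties of the output distribution alone, such as the non-signaling and bounded-dependence models \cite{GKM09,CDG24,ACD25}.
For trees, the following is known above \(\log n\).
\begin{enumerate}
    \item Chang and Pettie \cite{CP19} proved that an \(n^{o(1)}\)-round randomized LOCAL algorithm for an LCL can be replaced by an \(O(\log n)\)-round deterministic one.
    \item Dhar et al.\ \cite{DKL24} ruled out quantum advantage on regular trees for problems of deterministic complexity \(\omega(\log n)\), and showed that global problems on general trees remain global.
    \item D'Amore and Lievonen \cite{DL26} extended the first result from randomized algorithms to bounded-dependence distributions, and hence to quantum-LOCAL.
\end{enumerate}
The proof in \cite{DL26} has three parts.
It computes a tree decomposition with non-constant parameters.
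It then samples the distribution layer by layer, conditioning on earlier samples, and shows that this process has the right local marginals.
This gives a randomized \(n^{o(1)}\)-round algorithm, to which the theorem of Chang and Pettie is finally applied.
That theorem has a long proof of its own, built on a pumping lemma for partially labeled trees.

In this work, we prove the theorem of d'Amore and Lievonen (Theorem~\ref{thm:main}) directly, with no sampling, no pumping, and no appeal to a gap theorem.
We use two standard outside facts, Linial's coloring algorithm and the node-edge form of LCLs on trees.
Randomized algorithms produce bounded-dependence distributions, so the theorem of Chang and Pettie comes out as a special case.

Several ingredients come from earlier work.
Rake-and-compress is due to Miller and Reif \cite{MR85}.
From Chang and Pettie \cite{CP19} we take the plan of summarizing a subtree by one of finitely many classes and fixing a label in the middle of each long path.
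Choosing a most likely label there, and justifying the choice by a conditional union bound, is the idea of their Lemma~15.
Passing sets of labels along edges, with a product of two sets for each path, follows Balliu et al.\ \cite{BCM21}; see also \cite{Sch26}.
A related combinatorial certificate for regular trees is the \(\ell\)-full set studied in \cite{BCG22}.
What we add is a pigeonhole argument on the sizes of subtrees, which replaces the pumping lemma and the hierarchy of trees in \cite{CP19}, and the observation that the union bound needs only bounded dependence once identifiers are chosen suitably.

\section{Preliminary definitions}

\subsection{The models}

A \emph{half-edge} is a pair \((v,e)\) with \(v\) an endpoint of the edge \(e\).
We say that it sits at \(v\), and we measure distances from \(v\).
Inputs and outputs are labels on half-edges.

In the LOCAL model, the nodes of an \(n\)-node graph communicate with their neighbors in synchronous rounds, with no bound on messages or on local computation.
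They know \(n\), and they have port numbers and distinct identifiers from \(\{1,\dots,n^{O(1)}\}\).
The \emph{radius-\(T\) view} of a node set \(A\) is the subgraph induced by the nodes within distance \(T\) of \(A\), together with the identifiers, degrees, port numbers, and inputs of these nodes.

An \emph{outcome} \(\Out\) assigns to every input graph a distribution over output labelings.
It is a \emph{bounded-dependence distribution with locality \(T=T(n)\)} \cite{ACD25,DL26} if it has two properties.\footnote{The formal definition in \cite{DL26} refers to the half-edges of the subgraph induced by \(A\). Applying it to the closed neighborhood of \(A\) gives our version, with \(T+1\) in place of \(T\). A garbage output, if allowed, can be replaced by any fixed label.}
\begin{enumerate}
    \item \emph{Independence.} If node sets \(A\) and \(B\) are at distance more than \(2T\), then the labels at \(A\) are independent of the labels at \(B\).
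    \item \emph{Non-signaling.} The distribution of the labels at \(A\) depends only on \(n\) and on the radius-\(T\) view of \(A\).
\end{enumerate}
A \(T\)-round randomized or quantum-LOCAL algorithm produces such an outcome \cite{ACD25}.
Of the usual requirement of success with high probability, we use only that \(\Out\) fails with probability at most \(1/n\) on each \(n\)-node instance.

\subsection{Locally checkable labeling problems}

As in \cite{DL26}, we take the LCL \(\Pi\) in \emph{node-edge form}.
It consists of a degree bound \(\Delta\ge2\), finite alphabets \(\Sigma_{\mathrm{in}}\) and \(\Sigma_{\mathrm{out}}\), and two collections \(\calC_V\) and \(\calC_E\) of multisets over \(\Sigma=\Sigma_{\mathrm{in}}\times\Sigma_{\mathrm{out}}\).
We write \(q=|\Sigma|\).
An \emph{instance} is any forest of maximum degree at most \(\Delta\) with an input from \(\Sigma_{\mathrm{in}}\) on each half-edge.
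A \emph{labeling} gives each half-edge an element of \(\Sigma\) whose first coordinate is its input.
It solves \(\Pi\) if the labels at every node form a member of \(\calC_V\) (the \emph{constraint} of that node) and the two labels of every edge form a member of \(\calC_E\) (the constraint of that edge).

This form loses no generality.
On forests, every LCL has a node-edge version such that solutions of either problem can be converted into solutions of the other in \(O(1)\) deterministic rounds \cite{BCM21}, and such a conversion adds only \(O(1)\) to the locality of an outcome.

\section{Overview of the analysis}

The algorithm peels the forest by removing leaves and paths of a fixed length.
Each removed piece \emph{offers} to its remaining neighbors a set of labels that it can accept on the connecting edge.
The labels are then chosen in the reverse order.
This works provided that there is a family \(\calF\) of sets such that a piece that receives offers from \(\calF\) can always make offers from \(\calF\).

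To find \(\calF\), we fix a large constant \(N\) and look at \(\Out\) on \(N\)-node forests only.
We use it to fix, or \emph{pin}, the labels of far-apart half-edges of small trees without making the trees unsolvable.
The offers are the label sets that small pinned trees can accept.
There are at most \(2^q\) such sets, so at some size scale, enlarging the trees produces no new set.
The sets available at that scale form \(\calF\).

\subsection{Hierarchical decomposition of a tree}

We need rake-and-compress only with a constant parameter \(R\ge 1\).
A \emph{block} of a forest \(F\) is either a single node of degree at most \(1\) in \(F\), or a path of \(2R+1\) nodes that all have degree \(2\) in \(F\).
Its \emph{center} is its middle node.

\begin{lemma}\label{lem:decomposition}
    For constant \(R\) and \(\Delta\), an \(O(\log n)\)-round deterministic LOCAL algorithm partitions the nodes of an instance \(G\) into layers \(V_1,\dots,V_L\), with \(L=O(\log n)\), such that every component of \(G[V_i]\) is a block of \(G[V_i\cup\dots\cup V_L]\).
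\end{lemma}

\begin{proof}
    Linial's algorithm \cite{Lin92} colors a graph of constant maximum degree with \(O(1)\) colors in \(O(\log^* n)\) rounds.
    Apply it to a power of \(G\), so that nodes within distance \(2R+1\) get different colors.
    A \emph{sweep} goes through the colors in order.
    For each color, all blocks of the remaining forest whose centers have that color are removed, and they form the next layer.
    These blocks are disjoint and non-adjacent, and a sweep takes \(O(1)\) rounds.

    Suppose that \(m\) nodes remain at the start of a sweep, and let \(W\) be the set of centers at that time.
    Let \(b=\Delta^{R+2}\), which bounds the number of nodes within distance \(R+1\) of any node.
    A forest has no more nodes of degree at least \(3\) than leaves, and leaves lie in \(W\).
    Every remaining node is within distance \(R\) of \(W\) or of a node of degree at least \(3\), so \(m\le 2b|W|\).
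    For each \(w\in W\), either some node within distance \(R+1\) of \(w\) is removed in this sweep before the turn of \(w\), or \(w\) is still a center at its turn and is removed.
    Thus the sweep removes at least \(|W|/b\ge m/(2b^2)\) nodes, and \(O(\log n)\) sweeps remove everything.
\end{proof}

From now on, a block is a component \(P\) of a layer.
An edge leaving \(P\) is \emph{downward} or \emph{upward} according to whether it leads to a lower or a higher layer.
The halves of the upward edges that sit in \(P\) are the \emph{exits} of \(P\).
A single node has at most one exit, and a path has one exit at each end.

\section{Labeling procedure}

Suppose that each downward edge of a block \(P\) carries an \emph{offer}, that is, a subset of \(\Sigma\).
A \emph{completion} of \(P\) is a labeling of the half-edges at \(P\), together with a label for the lower half of each downward edge, taken from the offer on that edge.
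It must satisfy the constraints of the nodes of \(P\), of the edges inside \(P\), and of the downward edges.

Let \(\Out\) solve \(\Pi\) with locality \(T(n)\).
For an integer \(N\), put
\[
    T=T(N),\qquad R=4T+2,\qquad D=(2R+1)(\Delta+1),\qquad K=2^q,\qquad M=D^K .
\]
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:family}
    If \(qM^2\le N\), then there is a family \(\calF\) of subsets of \(\Sigma\) with the following property.
    Let \(P\) be a block with exits \(h_1,\dots,h_k\), where \(k\in\{0,1,2\}\), and with offers from \(\calF\) on its downward edges.
    Then there are \(X_1,\dots,X_k\in\calF\) such that, for every choice of \(x_1\in X_1,\dots,x_k\in X_k\), some completion of \(P\) gives each \(h_i\) the label \(x_i\).
    For \(k=0\), this says that \(P\) has a completion.
\end{lemma}

\subsection{Labeling algorithm}\label{sec:algorithm}

Fix one \(N\) with \(qM^2\le N\).
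Then \(R\) and \(\calF\) do not depend on the size \(n\) of the instance, and we build them into the algorithm.
\begin{enumerate}
    \item Compute the layers \(V_1,\dots,V_L\) of Lemma~\ref{lem:decomposition}.
    \item Process the layers from \(V_1\) to \(V_L\).
    Each block has received an offer from \(\calF\) on every downward edge.
    It finds sets \(X_1,\dots,X_k\) as in Lemma~\ref{lem:family} and offers them on its upward edges.
    \item Process the layers from \(V_L\) to \(V_1\).
    The exits of each block have already been labeled by higher blocks, with members of the sets that it offered.
    The block picks a completion that agrees with these labels, which exists by Lemma~\ref{lem:family}.
\end{enumerate}
No label is ever changed.
Every node lies in a block, and every edge is inside a block or downward for a block, so all constraints hold.
Each layer takes \(O(R)=O(1)\) rounds, for a total of \(O(\log n)\).

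\subsection{Analysis}

It remains to prove Lemma~\ref{lem:family}, so assume that \(qM^2\le N\).

A \emph{gadget} is a tree of maximum degree at most \(\Delta\), with inputs and port numbers but without identifiers.
It may have \emph{dangling} half-edges, which count towards the degree but have no other half.
Some of its half-edges may be marked as \emph{pins}, and every pin must be at distance at least \(R\) from all other pins and from all dangling half-edges.

The \emph{ball} of a pin is the radius-\(T\) view of its node, without identifiers and with the pin distinguished, taken up to isomorphism.
A \emph{rule} is a map \(\sigma\) from balls to \(\Sigma\).
Given a rule, a \emph{solution} of a gadget is a labeling that satisfies the constraints of all its nodes and full edges, and that gives each pin with ball \(B\) the label \(\sigma(B)\).

The next lemma is the only place where we use \(\Out\).

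\begin{lemma}\label{lem:pins}
    There is a rule under which every gadget with at most \(M\) nodes and no dangling half-edge has a solution.
\end{lemma}

\begin{proof}
    Split the identifiers \(1,\dots,qM^2\) into \(qM\) groups of size \(M\).
    Let \(B\) be a ball that occurs in a gadget as in the statement; on other balls, \(\sigma\) is arbitrary.
    For each group, fix an assignment of distinct identifiers from that group to the nodes of \(B\).
    By non-signaling, the distinguished half-edge has the same label distribution in all \(N\)-node forests in which it has the resulting view.
    Let the group \emph{vote} for a most likely label of this distribution; that label has probability at least \(1/q\).
    Some label receives at least \(M\) votes, and we take it as \(\sigma(B)\).

    Now let \(H\) be a gadget as in the statement.
    It has at most \(M\) pins, so we can choose for each pin, with ball \(B\) say, a group of its own that votes for \(\sigma(B)\).
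    The balls are disjoint because \(R>2T\), and we give each the identifiers fixed for its group.
    Add isolated nodes until there are \(N\) nodes, hand out the unused identifiers in \(\{1,\dots,N\}\), and draw a labeling of this forest from \(\Out\).

    Let \(E\) be the event that all pins get the labels prescribed by \(\sigma\).
    Each pin does so with probability at least \(1/q\), and the labels of the pins are mutually independent, so \(\Pr[E]>0\).
    For a node or edge \(c\) of \(H\), let \(Z_c\) be the event that its constraint is violated.
    Then \(\Pr[Z_c]\le 1/N\).
    Let \(E_c\) be the event that all pins at distance more than \(2T\) from \(c\) get their prescribed labels.
    This event is independent of \(Z_c\).
    It also omits at most one pin, since two pins within distance \(2T\) of \(c\) would be at distance at most \(4T+1<R\).
    Hence \(\Pr[E_c]\le q\Pr[E]\), and
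    \[
        \Pr[Z_c\cap E]\le\Pr[Z_c\cap E_c]=\Pr[Z_c]\Pr[E_c]\le\frac qN\Pr[E].
    \]
    There are fewer than \(2M\) choices of \(c\), and \(2Mq\le qM^2\le N\).
    So the events \(Z_c\) do not cover \(E\), and \(H\) has a solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
    Fix the rule of Lemma~\ref{lem:pins}.
    A \emph{branch} is a gadget with exactly one dangling half-edge.
    Its \emph{type} is the set of labels that this half-edge takes in the solutions of the branch.
    Let \(\calF_j\) be the set of types of branches with at most \(D^j\) nodes.
    The \(K+1\) families \(\calF_0\subseteq\calF_1\subseteq\dots\subseteq\calF_K\) each have between \(1\) and \(2^q=K\) members.
    Therefore
    \[
        \calF_j=\calF_{j+1}\quad\text{for some } j<K,
    \]
    and we let \(\calF\) be this family.

    Given \(P\) and its offers, we build a gadget \(H\).
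    Start from \(P\), with its inputs and port numbers, and leave its exits dangling.
    For each downward edge, take a fresh branch with at most \(D^j\) nodes whose type is the offer on that edge, and use its dangling half-edge as the lower half of the edge.
    The pins of a branch are at distance at least \(R>T\) from the point of attachment, so \(H\) is indeed a gadget and the balls of these pins do not change.
    By the definition of type, every solution of \(H\) restricts to a completion of \(P\).
    Moreover, even if we close an exit by attaching a new leaf to it, the number of nodes is at most
    \[
        (2R+1)(1+\Delta D^j)\le D^{j+1}\le M .
    \]

    \emph{Case \(k=0\).}
    The gadget \(H\) has a solution by Lemma~\ref{lem:pins}.

    \emph{Case \(k=1\).}
    The gadget \(H\) is a branch.
    Let \(X_1\) be its type, which lies in \(\calF_{j+1}=\calF\).

    \emph{Case \(k=2\).}
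    Write \(P=v_{-R}\dots v_R\), with \(h_1\) at \(v_{-R}\) and \(h_2\) at \(v_R\).
    Let \(e=\{v_0,v_1\}\), and add the pin \(h=(v_0,e)\).
    This is allowed, because \(h\) is at distance at least \(R\) from both exits and from all other pins.
    Let \(H_1\) be the branch obtained by closing \(h_2\) with a leaf that has an arbitrary input, and let \(H_2\) be the branch obtained by closing \(h_1\) instead.
    Let \(X_1\) and \(X_2\) be their types, which lie in \(\calF_{j+1}=\calF\).

    Given \(x_1\in X_1\) and \(x_2\in X_2\), take for \(i=1,2\) a solution of \(H_i\) that gives \(h_i\) the label \(x_i\).
    The pin \(h\) has the same ball in \(H_1\) and in \(H_2\), so the two solutions agree on \(h\).
    Use the first solution at the nodes of \(H\) on the \(v_0\) side of \(e\), and the second at the nodes on the \(v_1\) side.
    Only the constraint of \(e\) involves both sides, and it holds because both halves of \(e\) are labeled as in the second solution.
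    We obtain a solution of \(H\), and hence a completion of \(P\), with \(x_1\) on \(h_1\) and \(x_2\) on \(h_2\).
\end{proof}

The main theorem is now immediate.

\begin{theorem}[d'Amore and Lievonen \cite{DL26}]\label{thm:main}
    If an LCL problem \(\Pi\) on forests is solved with high probability by a bounded-dependence distribution with locality \(n^{o(1)}\), then \(\Pi\) can be solved in \(O(\log n)\) rounds in the deterministic LOCAL model.
\end{theorem}

\begin{proof}
    Since \(q\), \(\Delta\), and \(K\) depend only on \(\Pi\), we have
    \[
        qM^2=q\bigl((8T(N)+5)(\Delta+1)\bigr)^{2K}=N^{o(1)} .
    \]
    So some \(N\) satisfies \(qM^2\le N\), and the algorithm of Section~\ref{sec:algorithm} solves \(\Pi\) in \(O(\log n)\) rounds.
\end{proof}

A single good value of \(N\) was enough.
If there is none, then \(qM^2>N\) for every \(N\), which gives the gap with an explicit exponent.

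\begin{corollary}
    Let \(\Pi\) be an LCL on forests whose node-edge form has \(q\) input-output pairs.
    Either \(\Pi\) has an \(O(\log n)\)-round deterministic LOCAL algorithm, or every bounded-dependence distribution that solves it has locality \(\Omega(n^{\varepsilon})\), where \(\varepsilon=2^{-(q+1)}\).
    In the second case, the same lower bound holds in randomized LOCAL and in quantum-LOCAL.
\end{corollary}

Appendix~\ref{sec:trees} shows that the same proof applies when \(\Out\) is required to succeed only on connected instances.

\appendix

\section{Outcomes that succeed only on trees}\label{sec:trees}

Theorem~\ref{thm:main} is stated for forests, as it is in \cite{DL26}.
Suppose instead that \(\Pi\) is solvable on all trees and that \(\Out\), which is still defined on every input graph, is required to succeed only on trees.
We check that the algorithm solves \(\Pi\) on trees.

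The success of \(\Out\) was used only for the bound \(\Pr[Z_c]\le1/N\) in Lemma~\ref{lem:pins}, and that lemma was applied only to the gadget \(H\) of the case \(k=0\).
If this \(H\) has no pins, then it is an ordinary tree and has a solution.
Otherwise it has a pin at distance more than \(R\) from \(P\), so its diameter exceeds \(4T+2\).
For each node or edge \(c\) of \(H\), there is then a leaf of \(H\) at distance more than \(T\) from \(c\).
Join the isolated padding nodes into a path hanging from that leaf.
The result is an \(N\)-node tree in which \(c\) has the same radius-\(T\) view as in the padded forest, so non-signaling gives \(\Pr[Z_c]\le 1/N\) as before.

\end{document}
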